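# Elliptic dimer Gibbs measures from the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutillier, Cimasoni and de Tilière constructed explicit Gibbs measures for the dimer model with Fock's elliptic weights on an infinite minimal graph. Their proof passes through the periodic theory and assumes that finite pieces of the graph embed in periodic minimal graphs. We give a direct proof that does not need this assumption. The correlation kernel is a harmonic function of its parameter, and its derivative has rank one. Conditional probabilities therefore obey the maximum principle, so positivity only has to be checked on the frozen boundary.

## 1. Introduction

**Known results.** Kenyon [K] found a local contour formula for the inverse Kasteleyn operator of an isoradial graph. De Tilière [dT] showed that it defines a Gibbs measure, by embedding finite pieces of the graph in periodic graphs. For Fock's elliptic weights [F] on a minimal graph, Boutillier, Cimasoni and de Tilière [BCT1] constructed a family of local inverses $A^u$. Their main statement says that these inverses define Gibbs measures, identifies the phases, and recovers the measures of Kenyon, Okounkov and Sheffield [KOS] in the periodic case. It assumes:

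> $(*)$ Every finite simply connected subgraph embeds, with its angles, in a periodic minimal graph.

The difficulty is to show that certain determinants are nonnegative. In [BCT1] this is done by parametrizing the spectral curve, identifying $A^u$ with the Fourier integrals of [KOS], inheriting positivity from Boltzmann measures on tori, and transferring it by $(*)$. The higher genus version [BCT2, Theorem 62] also assumes $(*)$, which the authors believe always holds. That version is the one quoted in recent work [BBG]. I know of no other proof.

**What is new.** We prove the inverse formula and all parts of the main statement, without $(*)$.

- Positivity follows from a maximum principle for principal minors (Lemma 3), which I have not found in the literature. The construction of the measures uses no periodic graph, spectral curve or thermodynamic limit.
- The inverse formula is proved for all $u$ at once. It needs neither the auxiliary multivalued functions nor the case analysis of [BCT1].

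**Inputs and credit.** The construction uses classical facts on theta functions, Hopf's maximum principle, and fact (W) below from [BCT3]. The paper [KOS] is used only to compare our measures with theirs. No result of [BCT1] is used. Its separate theorem on realizing Harnack curves is not treated here.

The functions $g$ and the idea of a common contour come from [K, F, BCT1], and the integration by parts in Section 6 follows [K, BCT1]. Lemma 1 strengthens the separation lemma of [BCT1], which is a form of weak separation [OPS]. The Fourier uniqueness argument in Section 7 comes from [BdT] and is suggested in [BCT1].

## 2. Setting and statement

### Tracks and angles

Let $G$ be an infinite, locally finite, bipartite plane graph whose faces are bounded discs. A *track* (train-track) crosses the successive edges of a zigzag path at their midpoints, with black vertices on its right and white vertices on its left. Between two successive edges it *passes* their common vertex. The tracks cut the plane into bounded cells, one for each vertex and each face.

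We assume that $G$ is *minimal*: tracks are simple bi-infinite curves, and any two visit their crossings in opposite orders. In particular all degrees are at least 2.

Write $R(T)$ and $L(T)$ for the open right and left sides of a track $T$. Two tracks are *parallel* if their right sides are nested. Two tracks leaving a crossing never meet again, so the forward ends, or *heads*, of finitely many tracks have a counterclockwise cyclic order.

Each track has an angle $\alpha_T\in\mathbb R$, viewed on $C_0=\mathbb R/\pi\mathbb Z$. We assume that the angles are *monotone*:

- **(M1)** Non-parallel tracks have different angles. Three pairwise non-parallel tracks have their angles in the cyclic order of their heads.
- **(M2)** If $S_0\parallel S_1$, $T_0\parallel T_1$, and no $S_i$ is parallel to a $T_j$, then the angles of the two pairs do not alternate.

Condition (M1) is the one written in [BCT1]. Condition (M2) is implicit there: if it fails, the contours of that paper do not exist (see the remark in Section 3).

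For an edge $e=wb$, let $\alpha$ be the angle of the track crossing $e$ that passes $w$ and then $b$. Let $\beta$ be the angle of the other track crossing $e$, and let $J_e\subset C_0$ be the open positive arc from $\alpha$ to $\beta$. Monotone angles define a minimal immersion [BCT3, Theorem 23], which means:

> **(W)** Laid end to end, the arcs $J_e$ around a vertex wind once around $C_0$. The arcs around a face of degree $2k$ wind $k-1$ times.

In particular, a track passes a vertex at most once. The statement about faces is used only in Section 7.

### Weights

Fix $\tau\in i\mathbb R_{>0}$ and $t\in\mathbb R$. Put $q=e^{i\pi\tau}$ and $iY=\pi\tau/2$. Let $\theta=\theta_1$ and $\theta_4$ be Jacobi's functions. The function $\theta_4$ is even, $\pi$-periodic and positive on $\mathbb R$, and
$$\theta(u+iY)=iq^{-1/4}e^{-iu}\theta_4(u),\qquad \theta_4(u+iY)=iq^{-1/4}e^{-iu}\theta(u).\tag{1}$$

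Fix a face $f_0$, and for a vertex $v$ put
$$n_T(v)=\mathbf 1_{v\in R(T)}-\mathbf 1_{f_0\in R(T)},\qquad s_v=t+\sum_T n_T(v)\alpha_T .$$
Then $\sum_Tn_T(v)$ is $1$ for black $v$ and $-1$ for white $v$. On an edge, $s_b=s_w+\alpha+\beta$. Define
$$K_{w,b}=\frac{\theta(\beta-\alpha)}{\theta_4(s_b-\alpha)\,\theta_4(s_b-\beta)}$$
on edges, and $K_{w,b}=0$ otherwise. Define $g_{b,w}=\phi_b\chi_w$, where
$$\phi_b(u)=\theta_4(u-s_b)\prod_T\theta(u-\alpha_T)^{-n_T(b)},\qquad 
\chi_w(u)=\theta'(0)\,\theta_4(u+s_w)\prod_T\theta(u-\alpha_T)^{n_T(w)}.$$

Let $C_1=C_0+iY$. The function $g_{b,w}$ is elliptic with periods $\pi$ and $\pi\tau$, because the exponents and the shifts of its theta factors both sum to zero. It is real on $C_0$, hence also on $C_1$. By (1),
$$e^{it}\chi_w\text{ is real on }\mathbb R+iY,\qquad\text{and}\qquad \chi_w(u+\pi)=-\chi_w(u).\tag{2}$$

The poles of $g_{b,w}$ are the angles of the *pole tracks*, those with $b\in R(T)$ and $w\in L(T)$. Its zeros on $C_0$ are the angles of the *zero tracks*, those with $b\in L(T)$ and $w\in R(T)$. There are two more pole tracks than zero tracks.

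Section 3 defines a component $\Gamma_{b,w}$ of $C_0\setminus\{\text{poles}\}$, the *gap*, which contains all the zeros on $C_0$. Its complement is the "sector" of [BCT1].

Let $D$ be the closed annulus $\{0\le\operatorname{Im}u\le Y\}/\pi\mathbb Z$ with the angles removed. For $u\in D$ set
$$A^u_{b,w}=\frac1\pi\operatorname{Im}\int_c^u g_{b,w}=\frac1{2\pi i}\int_{\bar u}^u g_{b,w},\qquad c\in\Gamma_{b,w}.\tag{3}$$
The first path stays in the annulus and avoids the poles. The second is that path preceded by its mirror image. Since $g_{b,w}$ is real on both circles, the choices of $c$ and of the path do not matter. For the same reason, $A^u_{b,w}$ vanishes on the gap and is constant on $C_1$. With $\partial=\partial/\partial u$,
$$\partial A^u_{b,w}=\frac1{2\pi i}\,\phi_b(u)\chi_w(u).\tag{4}$$

These are the objects of [BCT1] in a real gauge. Put $\gamma_v=q^{1/4}e^{is_v}$. By (1), Fock's operator with parameter $t+\pi\tau/2$ is $-\gamma_w\gamma_bK_{w,b}$, and the contour integral of [BCT1] is $-A^u_{b,w}/(\gamma_b\gamma_w)$. These factors affect neither the inverse property nor formula (5) below.

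### The theorem

We measure the distance from $b$ to $w$ by the number $N$ of tracks separating them. The decay estimates, and only they, use the regularity assumption under which [BCT1, §6.2] derive theirs:

> $(\diamondsuit)$ There is $\delta>0$ such that, for $b$ and $w$ far enough apart, the zeros of $g_{b,w}$ on $C_0$ are at distance at least $\delta$ from its poles.

**Theorem.** *Let $G$ be a minimal graph with monotone angles, and let $u\in D$.*

**(a)** *$KA^u=\mathrm{Id}$ and $A^uK=\mathrm{Id}$.*

**(b)** *There is a Gibbs measure $\mathbb P^u$ on perfect matchings of $G$, for the weights $|K_{w,b}|$, such that for distinct edges $e_i=w_ib_i$,*
$$\mathbb P^u(e_1,\dots,e_k)=\prod_{i}K_{w_i,b_i}\cdot\det\big(A^u_{b_i,w_j}\big)_{i,j}.\tag{5}$$

**(c)** *If $u\in C_0$, then $\mathbb P^u$ is solid: it is the point mass at $\{e:u\in J_e\}$. Under $(\diamondsuit)$, as $N\to\infty$:*

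- *if $u\in C_1$, it is gaseous: $|A^u_{b,w}|\le Ce^{-cN}$;*
- *if $u$ is interior, it is liquid: with $\ell=g_{b,w}'/g_{b,w}$, we have $|\ell(u)|\asymp N$ and*
$$A^u_{b,w}=\frac1\pi\operatorname{Im}\frac{g_{b,w}(u)}{\ell(u)}+O\!\left(\frac{|g_{b,w}(u)|}{N^2}\right).\tag{6}$$

**(d)** *Suppose, as in [BCT1, §5], that $G$, the angles and Fock's operator are $\mathbb Z^2$-periodic, and that the directions of the tracks span $\mathbb R^2$. Then the measures $\mathbb P^u$, $u\in D$, are exactly the ergodic Gibbs measures of [KOS] with magnetic field $B\in\mathbb R^2$.*

The covariance of two distinct edges $wb$ and $w'b'$ is $-K_{w,b}K_{w',b'}A^u_{b,w'}A^u_{b',w}$. So it decays exponentially in the gaseous case. In the liquid case $g_{b,w'}g_{b',w}=g_{b,w}g_{b',w'}$ is bounded at $u$, and (6) gives the usual oscillating $N^{-2}$ decay.

## 3. The gap

Call a track $T$ a *witness* for $(b,w)$ if both of the following hold:

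- $b\in L(T)$, or $T$ passes $b$;
- $w\in R(T)$, or $T$ passes $w$.

Every zero track is a witness. A witness is a pole track exactly when it passes both vertices. In that case its *mark* is the one-sided point $\alpha_T+0$ if it passes $b$ first, and $\alpha_T-0$ if it passes $w$ first. The mark of any other witness is $\alpha_T$.

**Lemma 1.** *All marks for $(b,w)$ lie in one component $\Gamma_{b,w}$ of $C_0\setminus\{\text{poles of }g_{b,w}\}$.*

*Proof.* *Step 1.* Turn each witness $T$ into a curve $T'$ with $b$ on its left and $w$ on its right. To do so, push it across whichever of $b,w$ it passes, inside the cells of these vertices.

If $T$ passes both, keep $T$ as a pole track and let $T'$ run alongside it: on its right near $b$, on its left near $w$, and crossing it once in between. The head of $T'$ is then just after or just before that of $T$, in agreement with the mark. Every pole track $S$ and every $T'$ still visit their crossings in opposite orders.

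*Step 2.* Fix $S$ and $T'$. No component of $R(S)\cap L(T')$ or of $L(S)\cap R(T')$ is bounded. Otherwise its boundary would be a cycle running forward along $S$ and backward along $T'$. Such a path always advances in the order of the crossings, so it cannot close up.

Hence there is a ray $\rho$ from $b$ to infinity in $R(S)\cap L(T')$, and a ray $\rho'$ from $w$ to infinity in $L(S)\cap R(T')$. The counterclockwise order at infinity is $\rho,S,\rho',T'$.

*Step 3.* Fix a lift $\tilde w$ of $w$ to the universal cover of $\mathbb R^2\setminus\{b\}$. Each of our curves bounds a closed half-plane containing $w$ but not $b$. Lifting this half-plane through $\tilde w$ gives a lift of the curve, which depends on that curve alone.

The lifted heads are linearly ordered. Let $\sigma$ be the deck transformation given by one counterclockwise turn. The half-planes of $S$ and $T'$ both lie in the simply connected set $\mathbb R^2\setminus\rho$, so their lifts lie in one sheet over it. Step 2 gives
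$$\tilde S<\tilde T'<\sigma\tilde S .$$
This holds for all pairs $S,T'$. So the heads of two pole tracks never alternate with the heads of two curves $T'$.

*Step 4.* A witness $T$ is not parallel to any pole track $S\ne T$. Indeed, the cell of $b$ or its neighbour across $T$ lies in $R(S)\cap L(T)$, and likewise a cell at $w$ lies in $L(S)\cap R(T)$. Thus $\alpha_T\ne\alpha_S$ on $C_0$.

Suppose that the angles of pole tracks $S_0,S_1$ alternate with the marks of witnesses $T_0,T_1$. If $S_0$ and $S_1$ are not parallel, each triple $(S_0,S_1,T_j')$ has the same cyclic order at infinity as on $C_0$, by (M1) or by Step 1. If they are parallel, the four tracks are distinct, and $T_0,T_1$ are not parallel by (M2). Then (M1) applies to the triples $(T_0,T_1,S_i)$. In both cases the heads alternate, contradicting Step 3. ∎

**Lemma 2.**

1. *Let $w'\ne w$. The pairs $(b,w)$ with $b\sim w'$ have a common witness, and their gaps share an interval. The same holds with the colours exchanged.*
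2. *For an edge $e=wb$, we have $\Gamma_{b,w}=C_0\setminus\overline{J_e}$.*
3. *Let $e_i=w_ib_i$, $i\in\mathbb Z/k$, be $k\ge2$ distinct edges, and let $T$ separate two of their endpoints. Then for some $i$, the track $T$ is a witness for $(b_i,w_{i+1})$ with mark $\alpha_T$ or $\alpha_T-0$.*

Since $b$ has a neighbour $w'\neq w$, part 1 shows that every pair $(b,w)$ has a witness. So the gap is always defined.

*Proof.* 1. If some track has $w'$ on its left and $w$ on its right, call it $T$. Otherwise no track separates $w$ from $w'$, because $\sum_T n_T(w)=\sum_T n_T(w')$. In that case let $T$ be any track passing $w$.

Either way $w'\in L(T)$. So each $b\sim w'$ either lies in $L(T)$ or is passed by $T$ immediately before or after $w'$. Hence $T$ is a witness for $(b,w)$. If the mark is one-sided, its side depends only on the order in which $T$ passes $w'$ and $w$, and not on $b$. The other colour is symmetric.

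2. The two tracks crossing $e$ have marks $\alpha-0$ and $\beta+0$.

3. Rank the edges of $G$ as follows. Lowest, and tied, are the edges in $L(T)$. Next come the edges crossed by $T$, in the reverse of their order along $T$. Highest, and tied, are the edges in $R(T)$.

The $e_i$ are not all tied, so some $e_i$ ranks strictly below $e_{i+1}$. Then $T$ is a witness for $(b_i,w_{i+1})$. If it passes both vertices, it crosses $e_{i+1}$ before $e_i$, so it passes $w_{i+1}$ first. ∎

**Remark on (M2).** Suppose that (M2) fails. By nesting, the region $R(S_0)\cap R(S_1)\cap L(T_0)\cap L(T_1)$ equals some $R(S_i)\cap L(T_j)$. It is nonempty, and its components are unbounded by the argument of Step 2. It contains an edge, since otherwise a component would lie in a single face, apart from triangles cut off at 2-valent vertices. The same holds for the region on the four opposite sides.

For $b$ in the first region and $w$ in the second, $g_{b,w}$ has two zeros alternating with two poles, so it has no sector. Thus (M2) holds whenever the statements of [BCT1] make sense.

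## 4. Proof of (a)

For an edge $e=wb$, the function $K_{w,b}g_{b,w}$ has two simple poles. Since $s_b=s_w+\alpha+\beta$, the residues are $+1$ at $\beta$ and $-1$ at $\alpha$. By Lemma 2(2),
$$K_{w,b}A^a_{b,w}=\mathbf 1_{a\in J_e}\qquad\text{for }a\in C_0\setminus\{\alpha,\beta\}.\tag{7}$$

In the sum of $K_{w,b}g_{b,w}$ over the edges at a vertex, the residues cancel, so the sum is constant. All its terms contain the factor $\theta_4(u+s_w)$, or all contain $\theta_4(u-s_b)$. This factor vanishes somewhere on $C_1$, so the constant is $0$. Hence
$$\sum_bK_{w,b}\phi_b=0,\qquad\sum_w\chi_wK_{w,b}=0.\tag{8}$$

By (4) and (8), the real function $u\mapsto(KA^u)_{w',w}$ is constant. We evaluate it on $C_0$. If $w'=w$, it equals $1$ by (7) and (W). If $w'\ne w$, it vanishes on the common interval given by Lemma 2(1). The proof for $A^uK$ is the same. ∎

## 5. Proof of (b)

Let $\Omega=\{0<\operatorname{Im}u\le Y\}/\pi\mathbb Z$. We use Hopf's two principles [GT, Theorem 3.5 and Lemma 3.4]. Let $p$ be a nonconstant smooth function on $\Omega$ with $\Delta p=V\cdot\nabla p$, where $V$ is locally bounded on $\Omega$. Then $p$ does not attain its minimum in the interior. If it attains its minimum at a point of $C_1$, then $\nabla p\neq0$ there.

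**Lemma 3.** *Let $M:\Omega\to\mathbb R^{n\times n}$ be smooth, bounded, and constant on $C_1$. Suppose that $\partial M=\phi\chi^{\mathsf T}$, where the vectors $\phi,\chi$ are holomorphic on $0<\operatorname{Im}u<2Y$, and $\chi$ is real on $\mathbb R+iY$ with $\chi(u+\pi)=-\chi(u)$.*

*If every limit point of $M(u)$ as $\operatorname{Im}u\to0$ has nonnegative principal minors, then so does every $M(u)$.*

*Proof.* Replacing $M$ by $M+\varepsilon\,\mathrm{Id}$ and letting $\varepsilon\to0$, it suffices to prove the lemma with "positive" in both places. The hypotheses pass to principal submatrices. By induction on $n$, we may assume that all proper principal minors are positive on $\Omega$.

Let $M'$ be the leading $(n-1)\times(n-1)$ block and put $p=\det M/\det M'$. We must show that $p>0$.

Let $Q=\operatorname{diag}(M'^{-1},0)$, and let $\mathbf e$ be the last basis vector. There are real vectors $r,l$ with last entry $1$ such that $Mr=p\,\mathbf e$ and $l^{\mathsf T}M=p\,\mathbf e^{\mathsf T}$. Differentiating these equations gives
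$$dp=l^{\mathsf T}(dM)r,\qquad dr=-Q(dM)r,\qquad dl^{\mathsf T}=-l^{\mathsf T}(dM)Q .$$
Put $f=l^{\mathsf T}\phi$, $h=\chi^{\mathsf T}r$ and $\kappa=\chi^{\mathsf T}Q\bar\phi$. Since $\bar\partial M=\bar\phi\bar\chi^{\mathsf T}$, we get
$$\partial p=fh,\qquad\bar\partial f=-\bar\kappa\bar f,\qquad\bar\partial h=-\kappa\bar h .$$
Therefore
$$|\bar\partial\partial p|\le2|\kappa|\,|\partial p| .$$
So $\Delta p=V\cdot\nabla p$ for a locally bounded $V$, and Hopf's principles apply.

Suppose that $p\le0$ somewhere. Since $M$ is bounded, $\liminf p>0$ as $\operatorname{Im}u\to0$. So $p$ is nonconstant and attains its minimum on $\Omega$, necessarily on $C_1$. As $p$ is constant on $C_1$, every point of $C_1$ is a minimum. Thus $\nabla p$ vanishes nowhere on $C_1$.

But $r$ is constant on $C_1$. So $h=\chi^{\mathsf T}r$ is real on $\mathbb R+iY$ and changes sign under $u\mapsto u+\pi$. It therefore has a zero, where $\partial p=0$. This is a contradiction. ∎

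### Positivity

Fix a finite set $E$ of edges. For $e=wb$ and $e'=w'b'$ in $E$, put $\mathcal K_{e,e'}(u)=K_{w,b}A^u_{b,w'}$. For $I\subset E$, let $M_I$ be the matrix whose row $e$ is that of $\mathcal K$ if $e\in I$, and that of $\mathrm{Id}-\mathcal K$ otherwise.

By multilinearity, the numbers $\det M_I$ sum to $1$ and are consistent as $E$ grows. Their sum over $I\supset\{e_1,\dots,e_k\}$ is the right side of (5). By Kolmogorov's theorem, a probability measure on edge sets satisfying (5) exists once we show that $\det M_I\ge0$.

Let $\mathcal T$ be the finite set of tracks that separate two endpoints of edges of $E$. By (2) and (4), $M_I$ is constant on $C_1$ and $\partial M_I$ has the form required in Lemma 3. It remains to study $M_I$ near $C_0$.

*At a point $a\in C_0$ that is not an angle of $\mathcal T$.* Take distinct $e_1,\dots,e_k\in E$ with $k\ge2$. Among the tracks separating two of their endpoints, let $T$ be one whose angle comes first after $a$. By Lemma 2(3), some gap $\Gamma_{b_i,w_{i+1}}$ contains $\alpha_T-0$. It also contains $a$, because no pole lies in between. Hence $\mathcal K_{e_i,e_{i+1}}(a)=0$.

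So only the identity permutation contributes to a principal minor of $M_I(a)$. By (7), every such minor is $0$ or $1$. This also settles the case $u\in D\cap C_0$.

*At an angle $\alpha$ of $\mathcal T$.* Assume first that the angles of $\mathcal T$ are distinct. Then $\partial M_I$ has at most a simple pole at $\alpha$, and its residue has rank at most one. Near $\alpha$,
$$M_I(u)=(\text{continuous})+\arg(u-\alpha)\,X,\qquad\operatorname{rank}X\le1 .$$
So $M_I$ is bounded, and its limit points at $\alpha$ lie on the segment from $M_I(\alpha-0)$ to $M_I(\alpha+0)$. Minors are affine along a rank one direction. Hence the principal minors are nonnegative on this segment, and Lemma 3 gives $\det M_I(u)\ge0$ on $\Omega$.

If some angles of $\mathcal T$ coincide, perturb them in the formulas for $s$, $K$ and $g$, keeping the paths in (3) fixed. The angle of a witness differs from that of every other pole track. So after a small perturbation, each mark still lies in the same pole-free arc as the base point $c$. This is the only property of the order of the angles used above, so the perturbed determinants are nonnegative. Now let the perturbation tend to zero.

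### The Gibbs property

By (5), two edges with a common vertex never occur together, since the determinant has two equal rows or columns. By (a), the probabilities of the edges at a vertex sum to $1$. So $\mathbb P^u$ is carried by perfect matchings.

Let $\Lambda$ be a finite set of edges, and let $U$ be a finite set of vertices containing their endpoints. Condition on the set $m_0$ of dimers outside $\Lambda$ that touch $U$. All sets $m\subset\Lambda$ that complete $m_0$ to a matching covering $U$ cover the same vertices. Taking absolute values in (5) gives
$$\mathbb P^u(m_0\cup m)=C(m_0)\prod_{wb\in m}|K_{w,b}|,$$
because the absolute value of the determinant depends only on the vertices covered. Letting $U$ exhaust $G$ gives the Gibbs (DLR) condition. ∎

## 6. Proof of (c)

The solid case is (7). Now assume $(\diamondsuit)$, and let $N$ be large. Write $g=g_{b,w}$, and let $Z_N\subset\Gamma_{b,w}$ be the smallest closed arc containing the zeros of $g$ on $C_0$. We use the product formula
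$$\theta(v)=\text{const}\cdot\sin v\prod_{j\ge1}(1-q^{2j}e^{2iv})(1-q^{2j}e^{-2iv}),\qquad v=x+iy.\tag{9}$$

### Gas

Let $m$ be the midpoint of $Z_N$ and $d$ its half-length. Every zero on $C_0$ is within $d$ of $m$, and every pole is at distance at least $d+\delta$ from $m$.

For fixed $y$, the modulus of each factor in (9) increases with $\sin^2x$. Also $|\sin v|^2=\sin^2x+\sinh^2y$. So for a zero $\alpha$, a pole $\alpha'$ and $v\in[m,m+iY]$,
$$\left|\frac{\theta(v-\alpha)}{\theta(v-\alpha')}\right|^2\le\frac{\sin^2d+\sinh^2Y}{\sin^2(d+\delta)+\sinh^2Y}\le1-\frac{\sin^2\delta}{\cosh^2Y}.$$
Pair each zero track with a pole track. The remaining factors of $g$ are bounded on this segment, so $|g|\le Ce^{-cN}$ there. Integrating along the segment gives the claim.

Projecting on $e^{2im}$ shows in the same way that $N$ is comparable to $|\sum_T(n_T(b)-n_T(w))e^{2i\alpha_T}|$. This is the Euclidean distance from $b$ to $w$ in the minimal immersion.

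### Liquid

It suffices to prove the estimates along a subsequence of any sequence of pairs with $N\to\infty$. We may therefore assume that $Z_N$ and $C_0\setminus\Gamma_{b,w}$ converge to disjoint closed arcs $Z$ and $P$, and that
$$\mu_N=\frac1N\sum_T\big(n_T(w)-n_T(b)\big)\delta_{\alpha_T}$$
converges weakly to a measure $\mu$. This limit is positive on $Z$ and negative on $P$, with masses $\pm\frac12$.

Put $F_N(v)=\int\log|\theta(v-\alpha)|\,d\mu_N(\alpha)$, and define $F$ likewise from $\mu$. Then $F_N\to F$ locally uniformly on $\Omega$, with derivatives. The function $F$ is harmonic, and it is symmetric about $C_1$ by (1). Moreover $|g|\le Ce^{NF_N}$ on the annulus, and $\log|g|-NF_N$ is bounded near $u$, with its derivatives.

*Step 1: $\nabla F(u)\ne0$.* Let $\zeta=\theta'/\theta$, and choose $a_1,a_2\in C_0$ separating $Z$ from $P$. Choose $\lambda\in\mathbb C\setminus\{0\}$ so that
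$$k(a)=\lambda\,\zeta(u-a)+\bar\lambda\,\zeta(\bar u-a)$$
satisfies $k(a_1)=k(a_2)$.

The derivative $k'$ is elliptic of order four and is real on $C_0$ and $C_1$. It has mean zero on $C_1$, hence two zeros there. By Rolle's theorem it has a zero in each of the two arcs between $a_1$ and $a_2$. So these four zeros are simple, and there are no others. It follows that $k-k(a_1)$ has opposite strict signs on the two arcs. Thus $\int k\,d\mu\ne0$, and this integral is a directional derivative of $2F$ at $u$.

*Step 2: the main term.* Choose a short segment $[u_1,u]$ along which $F$ increases at a positive rate. On this segment, for large $N$,
$$|\ell|\asymp N,\qquad\ell'=O(N),\qquad|g(v)|\le|g(u)|e^{-cN|v-u|}.$$
Integration by parts gives
$$\int_{u_1}^ug=\Big[\frac g\ell\Big]_{u_1}^u+\int_{u_1}^u\frac{g\,\ell'}{\ell^2}=\frac{g(u)}{\ell(u)}+O\!\left(\frac{|g(u)|}{N^2}\right).$$

*Step 3: the rest of the path.* Given $\varepsilon>0$, we join $u_1$ to $C_0\setminus P$ by a fixed path on which $F_N\le F(u_1)+O(\varepsilon)$ for large $N$. Its endpoint lies in the gap for large $N$. Since $F(u_1)<F(u)$, for small $\varepsilon$ this path contributes $O(|g(u)|e^{-cN})$, which proves (6).

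Let $P'$ be a closed arc that is disjoint from $Z$ and contains $P$ in its interior. By (9), for small $y>0$ we have $\partial_y\log|\theta|\ge-Cy$ everywhere, and $\partial_y\log|\theta|\le Cy$ away from the zero of $\theta$. Hence, for large $N$ and small $y$,
$$\partial_yF_N\le Cy\ \text{ above }P',\qquad\partial_yF_N\ge-Cy\ \text{ above }C_0\setminus P'.\tag{10}$$

By solving a Neumann problem, choose a harmonic function $H$, smooth on the closed annulus, with $|H|<\varepsilon$, with $\partial_yH=0$ on $C_1$, and with $\partial_yH<0$ on $P'$. By (10), $\partial_y(F+H)<0$ on $P'+iy_0$ for some small $y_0<\min(\varepsilon,\operatorname{Im}u_1)$.

Consider the component of $u_1$ in
$$\{F+H<F(u_1)+\varepsilon\}\cap\{y_0\le y\le Y\}.$$
The function $F+H$ attains a minimum on this component. It is harmonic, nonconstant, and extends across $C_1$ by reflection. So the minimum lies at height $y_0$, where $\partial_y(F+H)\ge0$. This point is therefore not above $P'$.

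Join $u_1$ to this point inside the component, then descend vertically to $C_0$. On the first part, $F<F(u_1)+2\varepsilon$. By (10), the descent raises $F_N$ by at most $Cy_0^2$. This is the required path. ∎

## 7. Proof of (d)

Choose the real numbers $\alpha_T$ periodically. The sign of $K$ is then periodic. Since Fock's operator $-\gamma_w\gamma_bK_{w,b}$ is periodic, translations change $s_v$ by multiples of $\pi$. So $K$ is periodic, and
$$g_{b+n,w}(u)=z(u)^ng_{b,w}(u),\qquad n\in\mathbb Z^2.$$
Here $z=(z_1,z_2)$ is a pair of nonconstant elliptic functions, real on $C_0$ and $C_1$, whose zeros and poles together are exactly the angles.

By (W), the signs of $K$ around a face of degree $2k$ multiply to $(-1)^{k-1}$, which is Kasteleyn's condition. Condition $(\diamondsuit)$ holds because there are finitely many angles. For the pair $(b+n,w)$ we have $N\asymp|n|$.

Let $K(z)$ be the matrix of $K$ on functions satisfying $f(b+n)=z^nf(b)$. Put
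$$\mathcal C=\{\det K(z)=0\}\subset(\mathbb C^*)^2,\qquad\mathbb T_B=\{|z_j|=e^{B_j},\ j=1,2\}.$$
We use two published facts.

- The curve $\mathcal C$ is Harnack [KOS]. Hence it is irreducible, it meets each $\mathbb T_B$ in at most one conjugate pair of points, and its only singularities are isolated real points [MR].
- Up to a rotation of the coordinates of $B$, the ergodic Gibbs measure with field $B$ is given by (5) with the inverse $\hat A^B_{b+n,w}=\int_{\mathbb T_B}K(z)^{-1}_{b,w}\,z^n$ [KOS, Theorem 4.3]. Here $b,w$ lie in a fundamental domain, and the integrand is integrable for normalized Haar measure.

We show that $\{A^u:u\in D\}=\{\hat A^B:B\in\mathbb R^2\}$. Put $B(u)=(\log|z_1(u)|,\log|z_2(u)|)$.

*Interior points.* Let $u$ be interior, and put $B=B(u)$ and $f(b)=A^u_{b,w}-\hat A^B_{b,w}$. By (a), $Kf=0$. By (6) and the Riemann–Lebesgue lemma, $e^{-B\cdot n}f(b+n)\to0$ as $|n|\to\infty$.

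These numbers are the Fourier coefficients of a vector-valued distribution on $\mathbb T_B$ annihilated by $K(z)$. The distribution is supported on the finite set $\mathcal C\cap\mathbb T_B$, so its coefficients are exponential polynomials in $n$. As they tend to zero, they vanish. Thus $A^u=\hat A^{B(u)}$.

*Boundary points.* Let $u\in D\cap(C_0\cup C_1)$. Then $z(u)$ is a non-isolated real point of $\mathcal C$, by (8). So it is smooth, and it is the only point of $\mathcal C\cap\mathbb T_{B(u)}$. After a change of basis of $\mathbb Z^2$, we may assume that $\partial_{z_2}\det K\neq0$ there.

In the formula for $\hat A^B$, integrate first in $z_2$. Near $z(u)$, the integrand is a bounded function plus a simple pole with bounded residue. The inner integral is therefore uniformly bounded for $B$ near $B(u)$. It is continuous at $B(u)$ for all but one value of $\arg z_1$. By dominated convergence, $\hat A^B$ is continuous at $B(u)$. Approaching $u$ from the interior gives $A^u=\hat A^{B(u)}$.

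*Every field occurs.* By (8) and irreducibility, $z$ maps onto $\mathcal C$. So $B(D)$ is the amoeba $\{B:\mathcal C\cap\mathbb T_B\ne\emptyset\}$.

Every nonzero linear combination of the coordinates of $B(u)$ is a multiple of a limit $F$ from Section 6. By Step 1 there, $u\mapsto B(u)$ is a local diffeomorphism in the interior of $D$. So each boundary point of the amoeba is $B(u)$ for some $u\in D\cap(C_0\cup C_1)$.

By Cauchy's theorem, $\hat A^B$ is constant on each component of the complement of the amoeba. By the continuity just proved, this constant equals the value at a boundary point of the component, which is some $A^u$. ∎

## References

- [BBG] T. Berggren, A. Borodin, T. George, *Dimer models on astroidal zig-zag graphs*, arXiv:2605.03896.
- [BCT1] C. Boutillier, D. Cimasoni, B. de Tilière, *Elliptic dimers on minimal graphs and genus 1 Harnack curves*, Comm. Math. Phys. (2023); arXiv:2007.14699.
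- [BCT2] C. Boutillier, D. Cimasoni, B. de Tilière, *Minimal bipartite dimers and higher genus Harnack curves*, Probab. Math. Phys. 4 (2023), 151–208.
- [BCT3] C. Boutillier, D. Cimasoni, B. de Tilière, *Isoradial immersions*, J. Graph Theory 99 (2022); arXiv:1912.10297.
- [BdT] C. Boutillier, B. de Tilière, *The critical Z-invariant Ising model via dimers: the periodic case*, Probab. Theory Related Fields 147 (2010), 379–413.
- [dT] B. de Tilière, *Quadri-tilings of the plane*, Probab. Theory Related Fields 137 (2007); arXiv:math/0403324.
- [F] V. Fock, *Inverse spectral problem for GK integrable system*, arXiv:1503.00289.
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [K] R. Kenyon, *The Laplacian and Dirac operators on critical planar graphs*, Invent. Math. 150 (2002), 409–439.
- [KOS] R. Kenyon, A. Okounkov, S. Sheffield, *Dimers and amoebae*, Ann. of Math. 163 (2006), 1019–1056.
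- [MR] G. Mikhalkin, H. Rullgård, *Amoebas of maximal area*, Int. Math. Res. Not. (2001), 441–451.
- [OPS] S. Oh, A. Postnikov, D. Speyer, *Weak separation and plabic graphs*, Proc. Lond. Math. Soc. 110 (2015); arXiv:1109.4434.
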